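\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\oP}{{\overline{P}}}
\newcommand{\B}[1]{B^{#1}\Z/p}
\newcommand{\map}{\operatorname{map}\nolimits}
\newcommand{\Hom}{\operatorname{Hom}\nolimits}
\newcommand{\Ext}{\operatorname{Ext}\nolimits}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}

\theoremstyle{definition}
\newtheorem{Rmk}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}

\title[Cellular $H$-spaces and Ganea's theorem]
{Cellular $H$-spaces, Postnikov pieces, and Ganea's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give a short proof of a theorem of Castellana, Crespo, and Scherer:
if some iterated loop space of a connected $H$-space is $\B{m}$-local,
then its $\B{m}$-cellularization is a $p$-torsion Postnikov piece,
whose $m$-th homotopy group is elementary abelian and splits off. We
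use neither Bousfield's description of the fiber of the nullification
nor his key lemma. They are replaced by one application of Zorn's
lemma, in which the extension step is Ganea's fiber-cofiber theorem.
\end{abstract}

\maketitle

\section*{Introduction}

Fix a prime $p$ and an integer $m\geq 1$, and let
$A=\B{m}=K(\Z/p,m)$. In Dror Farjoun's $A$-homotopy
theory~\cite{Dror} a pointed space $X$ is studied by means of its
$A$-homotopy groups $[\Sigma^iA,X]$. Two functors come with the
theory. The nullification $P_AX$ kills these groups. The
cellularization $CW_AX$ keeps them, and is assembled from copies of
$A$ by pointed homotopy colimits. Castellana, Crespo, and Scherer
\cite[Theorems~4.1 and~5.3]{CCS} described $CW_AX$ for the $H$-spaces
whose $A$-homotopy groups vanish from some point on. We give a new
proof of their theorem, in the following form.

\medskip

\noindent{\bf Theorem~\ref{thm main}.}
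{\it Let $n\geq 0$ and let $X$ be a connected $H$-space whose $n$-fold
loop space is $\B{m}$-local. Then
$$CW_{\B{m}}X\simeq F\times K(W,m),$$
where $W$ is an elementary abelian $p$-group and $F$ is an $H$-space
whose homotopy groups are $p$-torsion and vanish outside the degrees
$m+1,\dots,m+n-1$.}

\medskip

There is no finite type assumption. In the arXiv version of
\cite{CCS}, whose numbering we follow, the top degree is printed as
$n$. This makes no difference when $m=1$ or $n\leq 1$. In all other
cases the printed bound is false and $m+n-1$ is the best possible one,
see Example~\ref{ex sharp}. It is also the bound quoted in the
introduction of \cite{CCS} for the fiber of the nullification.

The original proof has two parts. The first is Bousfield's theorem
\cite[Theorem~7.2]{B}, which shows that the fiber of $X\to P_AX$ is a
$p$-torsion Postnikov piece. It rests on the ``key lemma'' comparing a
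space with its infinite symmetric product; see \cite[Section~4]{CFFS}
for a discussion, and \cite[Section~3.2]{BHS} for a recent account of
Bousfield's theory. The second part, \cite[Sections~2, 3, and~5]{CCS},
computes the cellularization of a $p$-torsion nilpotent Postnikov
piece. It uses Chach\'olski's fibration~\cite{Ch}, an induction over
nilpotent groups, and the structure theory of infinite abelian
$p$-groups. Later Chach\'olski, Dror Farjoun, Flores, and
Scherer~\cite{CFFS} proved that every cellularization of a nilpotent
Postnikov piece is again one, using the key lemma and a modified
Bousfield--Kan tower.

We need none of these results. The second part disappears if one
studies $CW_AX$ itself rather than $X$: it is an $A$-acyclic $H$-space
with the same $A$-homotopy groups as $X$, and every such space is
already a Postnikov piece (Proposition~\ref{prop acyclic}). This last
fact is a case of Bousfield's theorem, and we keep his idea of
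descending the tower of the functors $P_{\Sigma^iA}$. The layers of
the tower, however, are identified by a direct argument
(Proposition~\ref{prop approx}). Because $A$ is an
Eilenberg--Mac~Lane space, coning off a map $A\to K(H,m+1)$ amounts, by
Ganea's theorem, to enlarging the group $H$ by a factor $p$. One
enlarges $H$ for as long as possible, much as in the proof of Baer's
criterion for injective modules. Ganea's theorem is a familiar source
of cellular estimates, see \cite[Sections~3 and~4]{CFFS}, but we have
not found this argument in the literature.

Section~\ref{sec tools} lists everything we quote beyond elementary
homotopy theory. The proof, which is the same for all $m\geq 1$,
occupies Sections~\ref{sec approx} and~\ref{sec acyclic} and the
beginning of Section~\ref{sec cell}.

\section{Nullification and cellularization}
\label{sec tools}

In this section we fix the terminology and recall some general facts.
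None of them is specific to Eilenberg--Mac~Lane spaces.

Spaces, maps, and homotopies are pointed, spaces are replaced by
CW-complexes when necessary, and ``fiber'' means homotopy fiber. We
write $Z\langle m\rangle$ for the $m$-connected cover of $Z$. Let $C$
be a connected space. A space $L$ is \emph{$C$-local} if
$\map_*(C,L)\simeq *$. Thus $\Omega^nL$ is $C$-local if and only if
$L$ is $\Sigma^nC$-local, that is, $[\Sigma^iC,L]=0$ for all
$i\geq n$. A connected space $Z$ is \emph{$C$-acyclic} if
$\map_*(Z,L)\simeq *$ for every $C$-local $L$. A map is a
\emph{$C$-equivalence} if $\map_*(C,-)$ takes it to a weak
equivalence.

\begin{Prop}[{\cite[1.A, 1.H.2, 3.A.1]{Dror}}]
\label{prop null}
There is a homotopy functor $P_C$ on connected spaces, commuting with
finite products, and a natural map $Z\to P_CZ$ with the following
properties.
\begin{enumerate}
\item The space $P_CZ$ is $C$-local, and
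$\map_*(P_CZ,L)\to\map_*(Z,L)$ is a weak equivalence for every
$C$-local $L$. In particular $Z$ is $C$-acyclic if and only if
$P_CZ\simeq *$.
\item The fiber $\oP_CZ$ of $Z\to P_CZ$ is $C$-acyclic.
\item If $Z$ is simply connected, then
$P_C\Omega Z\simeq\Omega P_{\Sigma C}Z$.
\end{enumerate}
\end{Prop}

\begin{Prop}[{\cite[Chapter~2]{Dror}}]
\label{prop cw}
There is a homotopy functor $CW_C$, commuting with finite products,
and a natural $C$-equivalence $CW_CZ\to Z$ whose source is
$C$-cellular. If $Y$ is $C$-cellular, then $Y$ is at least as
connected as $C$, and $\map_*(Y,-)$ takes $C$-equivalences to weak
equivalences.
\end{Prop}

It follows that $CW_C$ and $\oP_C$ preserve connected $H$-spaces. It
also follows that $C$-cellular spaces are $C$-acyclic, because
$*\to L$ is a $C$-equivalence when $L$ is $C$-local.

\begin{Prop}
\label{prop classical}
Let $U\to V\to Z$ be a fibration of connected spaces.
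\begin{enumerate}
\item {\rm (Ganea \cite[Theorem~1.1]{Ganea})} The fiber of the induced
map from the mapping cone of $U\to V$ to $Z$ is
$\Sigma U\wedge\Omega Z$.
\item {\rm (Zabrodsky's lemma \cite[Proposition~3.4]{Dwyer})} If $L$
is connected and $U$-local, then $\map_*(Z,L)\to\map_*(V,L)$ is a weak
equivalence.
\item {\rm (James \cite{James})} A connected $H$-space $Y$ is a
homotopy retract of $\Omega\Sigma Y$.
\end{enumerate}
\end{Prop}

\section{Approximation by Eilenberg--Mac~Lane spaces}
\label{sec approx}

Throughout this section $B$ is a connected $\Sigma^2A$-local space. We
show that, seen from $A$, the space $\Omega B$ looks like a single
Eilenberg--Mac~Lane space.

For an abelian group $H$ let $H[p]=\{x\in H : px=0\}$, and let $KH$ be
the realization of the standard simplicial model of $K(H,m+1)$.
Subgroups then give subcomplexes, and $K$ commutes with unions of
chains of subgroups. The space $A$ is $(m-1)$-connected, with
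$H_m(A;\Z)=\Z/p$ and $H_{m+1}(A;\Z)=0$. The universal coefficient
theorem therefore gives natural isomorphisms
\begin{equation}
\label{eq groups}
[\Sigma^iA,KH]\cong
\begin{cases}
\Ext(\Z/p,H) & i=0,\\
H[p] & i=1,\\
0 & i\geq 2.
\end{cases}
\end{equation}
In particular a map $f\colon KH\to B$ induces a homomorphism
$f_*\colon H[p]\to[\Sigma A,B]$.

\begin{Lem}
\label{lemma extension}
Let $e\colon A\to KH$ be a map with mapping cone $C_e$. There is an
extension of abelian groups $0\to H\to H'\to\Z/p\to 0$, split if and
only if $e\simeq *$, and a map $g\colon C_e\to KH'$ extending the
inclusion $KH\subset KH'$, such that every map $C_e\to B$ factors
through $g$ up to homotopy.
\end{Lem}

\begin{proof}
The first isomorphism in \eqref{eq groups} matches an extension with
its Bockstein. Hence there is an extension $H'$, split if and only if
$e\simeq *$, for which
$$A\xrightarrow{\ e\ } KH\longrightarrow KH'$$
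is a fibration sequence. By Ganea's theorem the induced map
$g\colon C_e\to KH'$ has fiber $\Sigma A\wedge K(H',m)$. Now
$$\map_*(\Sigma A\wedge K(H',m),B)
\simeq\map_*\bigl(K(H',m),\map_*(\Sigma A,B)\bigr)$$
is weakly contractible, since $K(H',m)$ is connected and the base
point component of $\map_*(\Sigma A,B)$ is weakly contractible. Apply
Zabrodsky's lemma to $g$.
\end{proof}

\begin{Prop}
\label{prop approx}
There are a $p$-torsion abelian group $H$ and a map $f\colon KH\to B$
whose fiber $E$ is $A$-local.
\end{Prop}

\begin{proof}
Consider the pairs $(H,f)$ where $H$ is a $p$-torsion abelian group
and $f\colon KH\to B$ is a map such that $f_*$ is injective on $H[p]$.
The trivial group gives one. Multiplication by $p^k$ embeds
$H[p^{k+1}]/H[p^k]$ in $H[p]$, so the cardinality of such an $H$ is at
most $\kappa=\max(\aleph_0,|[\Sigma A,B]|)$. We may thus take all our
groups inside a fixed set of cardinality greater than $\kappa$. Order
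the pairs by inclusion of groups and strict extension of maps. The
union of a chain of pairs is a pair, so by Zorn's lemma there is a
maximal one, $(H,f)$.

Suppose that $e\colon A\to KH$ is a map and that $f$ extends to
$\bar f\colon C_e\to B$. Lemma~\ref{lemma extension} provides
$f'\colon KH'\to B$ with $f'g\simeq\bar f$, and by the homotopy
extension property we can assume that $f'$ restricts to $f$. By
maximality $f'_*$ kills some non-zero $x\in H'[p]$. As $f_*$ is
injective, $x\notin H$. Therefore $H'=H\oplus\langle x\rangle$, the
map $e$ is null-homotopic, and $f'_*$ has the same image as $f_*$. We
draw two conclusions.
\begin{itemize}
\item[(a)] If $fe\simeq *$, then $f$ extends over $C_e$, and so
$e\simeq *$.
\item[(b)] The map $f_*\colon H[p]\to[\Sigma A,B]$ is bijective.
Indeed, given $v\colon\Sigma A\to B$, take for $e$ the constant map
and for $\bar f$ the map $(f,v)\colon KH\vee\Sigma A\to B$. Then $v$
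factors through $f'$, so its class is in the image of $f'_*$, hence in
that of $f_*$.
\end{itemize}
Now look at the exact sequence of $A$-homotopy groups of the fibration
$E\to KH\to B$, which ends with
$$[\Sigma A,KH]\xrightarrow{\ f_*\ }[\Sigma A,B]\longrightarrow[A,E]
\longrightarrow[A,KH]\longrightarrow[A,B].$$
In degrees $i\geq 2$ the $A$-homotopy groups of $KH$ and $B$ vanish,
and in degree $1$ they are isomorphic by (b). Hence
$[\Sigma^iA,E]=0$ for $i\geq 1$. By (a) every element of $[A,E]$ comes
from $[\Sigma A,B]$, and is then trivial by (b).
\end{proof}

\begin{Ex}
For $B=K(\Z,m+2)$ the construction starts with $H=\Z/p$ and the
integral Bockstein, passes through all the groups $\Z/p^k$, and stops
at $H=\Z/p^\infty$. The fiber is $E=K(\Z[1/p],m+1)$.
\end{Ex}

\section{Acyclic $H$-spaces}
\label{sec acyclic}

We first use Proposition~\ref{prop approx} to identify the bottom
layer of an $A$-acyclic $H$-space. The other layers are reached by
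looping.

\begin{Lem}
\label{lemma layer}
If $Y$ is an $A$-acyclic $H$-space, then $P_{\Sigma A}Y\simeq K(G,m)$
for a $p$-torsion abelian group $G$.
\end{Lem}

\begin{proof}
Put $Q=P_{\Sigma A}Y$ and $B=P_{\Sigma^2A}\Sigma Y$. By James' theorem
and Proposition~\ref{prop null}(3), $Q$ is a retract of
$P_{\Sigma A}\Omega\Sigma Y\simeq\Omega B$.
Proposition~\ref{prop approx} yields a fibration sequence
$$K(H,m)\longrightarrow\Omega B\longrightarrow E$$
in which $H$ is $p$-torsion and $E$ is $A$-local. In particular $E$ is
$\Sigma A$-local, so $\map_*(Q,E)\simeq\map_*(Y,E)\simeq *$. The
inclusion of the retract $Q\to\Omega B$ therefore lifts to $K(H,m)$.
Thus $Q$ is a retract of $K(H,m)$.
\end{proof}

\begin{Prop}
\label{prop acyclic}
Let $n\geq 0$ and let $Y$ be an $A$-acyclic $H$-space such that
$\Omega^nY$ is $A$-local. The homotopy groups of $Y$ are $p$-torsion
and vanish outside the degrees $m,\dots,m+n-1$.
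\end{Prop}

\begin{proof}
We argue by induction on $n$. If $n=0$, then $Y$ is both acyclic and
local, hence contractible. For $n\geq 1$ consider the fibration
$$Y'\longrightarrow Y\longrightarrow P_{\Sigma A}Y\simeq K(G,m)$$
given by Lemma~\ref{lemma layer}. The fiber $Y'$ is
$\Sigma A$-acyclic by Proposition~\ref{prop null}(2). It is simply
connected, because $K(\pi_1Y',1)$ is $\Sigma A$-local. By
Proposition~\ref{prop null}(3), $\Omega Y'$ is an $A$-acyclic
$H$-space. The base and the total space are $\Sigma^nA$-local, hence
so is $Y'$. This says that $\Omega^{n-1}(\Omega Y')$ is $A$-local.

The induction hypothesis applies to $\Omega Y'$. It shows that the
homotopy groups of $Y'$ are $p$-torsion and vanish outside the degrees
$m+1,\dots,m+n-1$. The homotopy exact sequence finishes the proof.
\end{proof}

\section{Cellularization of $H$-spaces}
\label{sec cell}

It remains to split off the lowest homotopy group, and this requires
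no hypothesis on the $A$-homotopy groups. For $m=1$ the first half of
the next proof is the argument of \cite[Proposition~2.1]{CCS}, applied
to a cellular space as in \cite[Section~3]{CF}. The second half spells
out the sum of local sections used in \cite[Theorem~4.1]{CCS}.

\begin{Lem}
\label{lemma split}
Let $Y$ be an $A$-cellular $H$-space. Then $\pi_mY$ is an elementary
abelian $p$-group, generated by the images of $\pi_mA$ under the maps
$A\to Y$, and $Y\simeq Y\langle m\rangle\times K(\pi_mY,m)$.
\end{Lem}

\begin{proof}
The space $Y$ is $(m-1)$-connected and $\pi_mY$ is abelian. Let
$W\subset\pi_mY$ be the subgroup generated by the images in question.
It is elementary abelian. Let $q\colon Y\to K(\pi_mY/W,m)$ induce the
projection on $\pi_m$, and let $Y'$ be its fiber. The space
$\map_*(A,K(\pi_mY/W,m))$ is homotopically discrete, with set of
components $\Hom(\Z/p,\pi_mY/W)$. By the choice of $W$, composition
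with $q$ lands in the trivial component. Hence $Y'\to Y$ is an
$A$-equivalence. Since $Y$ is cellular, its identity lifts to $Y'$. So
$q\simeq *$ and $W=\pi_mY$.

Choose maps $a_i\colon A\to Y$, indexed by a totally ordered set $I$,
which carry a fixed generator of $\pi_mA$ to a basis of $W$. Deform
the multiplication of $Y$ so that the base point is a strict unit. For
each finite subset $J\subset I$, multiply the $a_i$ with $i\in J$,
from left to right, to get a map $A^J\to Y$. Because the unit is
strict, these maps agree under the inclusions $A^J\subset A^{J'}$.
They define a map $s$ from the union $\bigcup_JA^J\simeq K(W,m)$ to
$Y$, and $s$ is an isomorphism on $\pi_m$. Multiplying
$Y\langle m\rangle\to Y$ with $s$ gives a map
$Y\langle m\rangle\times K(W,m)\to Y$ which is an isomorphism on all
homotopy groups.
\end{proof}

\begin{Thm}
\label{thm main}
Let $n\geq 0$ and let $X$ be a connected $H$-space whose $n$-fold loop
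space is $\B{m}$-local. Then
$$CW_{\B{m}}X\simeq F\times K(W,m),$$
where $W$ is an elementary abelian $p$-group and $F$ is an $H$-space
whose homotopy groups are $p$-torsion and vanish outside the degrees
$m+1,\dots,m+n-1$.
\end{Thm}

\begin{proof}
The space $Y=CW_AX$ is an $A$-cellular, hence $A$-acyclic, $H$-space.
As $Y\to X$ is an $A$-equivalence, $\Omega^nY$ is $A$-local. Put
$W=\pi_mY$ and $F=Y\langle m\rangle$, which is an $H$-space since it
is a connected cover of one. Lemma~\ref{lemma split} gives the
splitting and shows that $W$ is elementary abelian.
Proposition~\ref{prop acyclic} gives the assertion about $\pi_*F$.
\end{proof}

The computations in \cite{CCS} rely on a description of $F$ and $W$ in
terms of $\oP_AX$. It is not needed above, but it can be recovered
afterwards.

\begin{Prop}
\label{prop identify}
In Theorem~\ref{thm main} we have $F\simeq(\oP_AX)\langle m\rangle$,
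and $W$ is isomorphic to the subgroup of $\pi_m\oP_AX$ generated by
the images of $\pi_mA$ under the maps $A\to\oP_AX$.
\end{Prop}

\begin{proof}
The space $T=\oP_AX$ is an $A$-acyclic $H$-space, and $T\to X$ is an
$A$-equivalence because $P_AX$ is $A$-local. So $Y=CW_AX\to X$ lifts
to an $A$-equivalence $Y\to T$, whose fiber $D$ is $A$-local. By
Proposition~\ref{prop acyclic}, applied to $Y$ and to $T$, the
homotopy groups of $D$ are $p$-torsion and almost all trivial. If the
highest non-trivial one were in a degree $j\geq m$, we would have
$$[\Sigma^{j-m}A,D]\cong\Hom(\Z/p,\pi_jD)\neq 0.$$
Hence $\pi_jY\to\pi_jT$ is bijective for $j>m$ and injective for
$j=m$. Its image in degree $m$ is given by Lemma~\ref{lemma split},
since $[A,Y]\cong[A,T]$.
\end{proof}

We end by checking that the range of degrees cannot be shortened at
the top.

\begin{Ex}
\label{ex sharp}
Let $n\geq 2$ and $X=K(\Z/p,m+n-1)$. The group
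$[\Sigma^iA,X]=\widetilde H^{m+n-1-i}(A;\Z/p)$ vanishes for $i\geq n$
and is $\Z/p$ for $i=n-1$. Thus $\Omega^nX$ is $A$-local and
$[\Sigma^{n-1}A,CW_AX]\neq 0$. As $\Sigma^{n-1}A$ is
$(m+n-2)$-connected, $CW_AX$ must have a non-trivial homotopy group in
some degree at least $m+n-1$. Therefore $\pi_{m+n-1}F\neq 0$. When
$m\geq 2$ this degree is greater than $n$.
\end{Ex}

\begin{thebibliography}{10}

\bibitem{BHS}
S.~Barkan, G.~Heuts, and Y.~Shi, \emph{On periodic homotopy and
homology equivalences of spaces}, preprint (2026), arXiv:2604.10867.

\bibitem{B}
A.~K. Bousfield, \emph{Localization and periodicity in unstable
homotopy theory}, J. Amer. Math. Soc. \textbf{7} (1994), 831--873.

\bibitem{CCS}
N.~Castellana, J.~A. Crespo, and J.~Scherer, \emph{Postnikov pieces
and $B\Z/p$-homotopy theory}, Trans. Amer. Math. Soc. \textbf{359}
(2007), 1099--1113; arXiv:math/0409399.

\bibitem{CF}
N.~Castellana and R.~Flores, \emph{Homotopy idempotent functors on
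classifying spaces}, arXiv:1210.7772.

\bibitem{Ch}
W.~Chach\'olski, \emph{On the functors $CW_A$ and $P_A$}, Duke Math.
J. \textbf{84} (1996), 599--631.

\bibitem{CFFS}
W.~Chach\'olski, E.~Dror Farjoun, R.~Flores, and J.~Scherer,
\emph{Homotopy colimits of nilpotent spaces}, arXiv:1401.3975.

\bibitem{Dror}
E.~Dror Farjoun, \emph{Cellular spaces, null spaces and homotopy
localization}, Lecture Notes in Math., vol.~1622, Springer, Berlin,
1996.

\bibitem{Dwyer}
W.~G. Dwyer, \emph{The centralizer decomposition of $BG$}, Algebraic
topology: new trends in localization and periodicity, Progr. Math.,
vol.~136, Birkh\"auser, Basel, 1996, pp.~167--184.

\bibitem{Ganea}
T.~Ganea, \emph{A generalization of the homology and homotopy
suspension}, Comment. Math. Helv. \textbf{39} (1965), 295--322.

\bibitem{James}
I.~M. James, \emph{Reduced product spaces}, Ann. of Math. (2)
\textbf{62} (1955), 170--197.

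\end{thebibliography}

\end{document}
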